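\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\prf}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title{Proper and sparse distinguishing colorings\\ of graphs with infinite motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Babai, every locally finite, connected graph with infinite motion has a $2$-coloring that no nontrivial automorphism preserves. We ask what remains true if the coloring has to be proper, or sparse. We show that such a graph of maximum degree $\Delta$ has a proper distinguishing coloring with $\Delta+1$ colors, which was known for $\Delta\leq3$. On the other hand, the number of colors needed can exceed the chromatic number by any amount. We also show that infinite motion does not imply distinguishing density zero: there are counterexamples of maximum degree $3$ and of arbitrarily small exponential growth rate. Every counterexample has exponential growth, and every counterexample of bounded degree contains expanders.\smallskip

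\noindent\textbf{Keywords:} Distinguishing chromatic number, distinguishing density, infinite motion, expanders.\smallskip

\noindent\textbf{MSC classes:} 05C25, 05C15, 05C63, 05C48, 20B27.
\end{abstract}

\section{Introduction}

Following Albertson and Collins \cite{AC}, a vertex coloring of a graph is called \emph{distinguishing} if the identity is the only automorphism that preserves it. A graph has \emph{infinite motion} if each of its nontrivial automorphisms moves infinitely many vertices. Tucker \cite{T} conjectured that every locally finite, connected graph with infinite motion has a distinguishing $2$-coloring. This was first verified in special cases, for instance under growth restrictions \cite{CIL}, and finally proved by Babai \cite{B}. A list version is given in \cite{LWZ}.

Two stronger conclusions have been obtained for special classes of graphs with infinite motion, and Babai's theorem decides neither of them in general.

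The first concerns the \emph{distinguishing chromatic number} $\chi_D(G)$ of Collins and Trenk \cite{CT}, the least number of colors in a proper distinguishing coloring. Imrich, Kalinowski, Pil\'sniak and Shekarriz \cite{IKPS} proved that $\chi_D(G)\leq2\Delta-1$ for infinite, connected graphs of maximum degree $\Delta$. Assuming infinite motion, they lowered the bound to $3$ for locally finite trees, and to $4$ for $\Delta=3$. This leaves the following problem.

\medskip
\textbf{The Proper Coloring Problem.} \emph{Let $G$ be an infinite, connected graph with infinite motion and maximum degree $\Delta$. Is $\chi_D(G)\leq\Delta+1$? Is it even true that $\chi_D(G)\leq\chi(G)+1$?}
\medskip

Combining a proper coloring with Babai's coloring only gives $\chi_D(G)\leq2\chi(G)$. We show in Section \ref{sec:proper} that the first answer is yes, see Theorem \ref{thm:proper}. The second is no, even if $1$ is replaced by any other constant, see Theorem \ref{thm:gap}.

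The second conclusion concerns the size of the smaller color class. If the automorphism group is uncountable, then this class cannot be finite \cite{BI}, but it may have density zero. Imrich, Lehner and Smith \cite{ILS} proved that density zero can be achieved for graphs that satisfy the Distinct Spheres Condition, and for graphs with infinite motion and subquadratic growth. Their example of a $2$-distinguishable graph without such a coloring has finite motion.

\medskip
\textbf{The Density Problem.} \emph{Does every infinite, locally finite, connected graph with infinite motion have a distinguishing $2$-coloring in which one color class has density zero?}
\medskip

We are not aware of an earlier solution of either problem. In Section \ref{sec:positive} we answer the Density Problem in the negative, using a tower of expanders. In Section \ref{sec:zero} we prove that the answer is positive for graphs of subexponential growth, and for graphs of bounded degree that contain no expanders.

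\section{Preliminaries}

Unless they are explicitly finite, our graphs $G$ are infinite, locally finite, connected and simple. We write $B_v(n)$ and $S_v(n)$ for the sets of vertices at distance at most $n$ and exactly $n$ from $v$. We fix a root $o$ and abbreviate $B_o(n)$ and $S_o(n)$ to $B(n)$ and $S(n)$.

The \emph{upper density} of a set $X$ of vertices at $v$ is
\[
\overline\delta_v(X)=\limsup_{n\to\infty}\frac{|X\cap B_v(n)|}{|B_v(n)|}\,.
\]
As in \cite{ILS}, $G$ has \emph{distinguishing density zero} if it has a distinguishing $2$-coloring with a color class $X$ such that $\overline\delta_v(X)=0$ for all $v$. A set of vertices is \emph{determining} if only the identity fixes it pointwise. Both classes of a distinguishing $2$-coloring are determining.

If a group $H$ leaves a set $\Omega$ invariant, then $H^\Omega$ is the permutation group induced on $\Omega$. The setwise stabilizer of a set $Y$ is $H_Y$, and the stabilizer of a coloring $c$ is $H_c$. For a finite group $P$ we denote the terms of the derived series by $P^{(j)}$ and the last term by $P^{(\infty)}$. If $P$ is solvable, $\dl(P)$ is its derived length.

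Infinite motion enters through the following well-known observation.

\begin{lem}\label{lem:cut}
Let $G$ have infinite motion, let $L$ be a set of vertices, and let $K$ be a finite component of $G-L$. If an automorphism $g$ fixes $L$ pointwise and $K$ setwise, then it fixes $K$ pointwise.
\end{lem}

\prf The map that equals $g$ on $K$ and is the identity elsewhere is an automorphism that moves only finitely many vertices. \qed

In particular, if $H$ is a group of automorphisms that fix $o$, and $m\leq n$, then the action of $H$ on $S(n)$ determines its action on $B(m)$. This gives an epimorphism $H^{S(n)}\to H^{B(m)}$.

We need three results of Babai \cite[Theorems 1.2, 1.3 and 1.4]{B}. His proofs rely in part on the classification of finite simple groups.

\begin{thm}\label{thm:babai}
\begin{enumerate}
\item[(i)] Let $P_1\leftarrow P_2\leftarrow\cdots$ be an inverse sequence of finite permutation groups with pairwise disjoint domains. Then the union of the domains has a subset whose setwise stabilizer in the inverse limit is trivial.
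\item[(ii)] Let $P\leq\Sym(\Omega)$, with $\Omega$ finite, and let $\psi$ be an epimorphism from $P$ onto a nonabelian simple group $T$. Then $\psi(P_Y)\neq T$ for some $Y\subseteq\Omega$.
\item[(iii)] There is a constant $C$ such that, for every finite $\Omega$ and every solvable $P\leq\Sym(\Omega)$, there is a set $Y\subseteq\Omega$ for which all orbits of $P_Y$ have size at most $C$.
\end{enumerate}
\end{thm}

In (iii) the group $P_Y$ embeds in a direct product of solvable groups of degree at most $C$. Hence $\dl(P_Y)\leq\kappa$ for an absolute constant $\kappa$, which we keep fixed.

\section{Proper colorings}\label{sec:proper}

We begin with an example which shows that a bounded number of spare colors is not enough. It uses the parity gadgets of Cai, F\"urer and Immerman \cite{CFI}, and a counting argument of the type used by Rosenfeld \cite{R}.

\begin{thm}\label{thm:gap}
For every positive integer $t$ there is a connected graph $G$ of bounded degree with infinite motion and $\chi_D(G)>\chi(G)+t$.
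\end{thm}

\prf Choose $r\geq2$ with $t\leq\frac12(\frac32)^{r-1}$. To each binary word $y$ of length at least $r$ we assign a \emph{fiber} $\{y\}\times\F^2$ of four vertices. A \emph{block} is a set of $2^r$ words that agree except in their last $r$ letters. There are two kinds of edges.
\begin{itemize}
\item The fibers of any two distinct words of a block are completely joined.
\item For $i\in\{0,1\}$, the vertex $(y,(a_0,a_1))$ is adjacent to $(yi,(b_0,b_1))$ if $a_i=b_0+b_1$.
\end{itemize}
The resulting graph $G$ is connected and has bounded degree.

Call the length of $y$ the level of its fiber. The vertices of level $n$ have distinct, nonempty sets of neighbors in level $n+1$, and vertices of lower level have no such neighbors. So an automorphism that fixes all levels above $n$ pointwise also fixes level $n$ pointwise. Thus $G$ has infinite motion.

Clearly $\chi(G)\geq2^r$. For the converse we color the blocks in order of increasing level, giving each fiber a single color. A word $yi$ of length greater than $r$ has to avoid the color of its parent $y$. The parents of the words of a block lie in a common block, so they have distinct colors, and there are at least two of them. Thus every word of the block has $2^r-1$ admissible colors, and every color is admissible for some word. By Hall's theorem the block can be colored. Hence $\chi(G)=2^r$.

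Now consider a proper coloring with at most $2^r+t$ colors, and let $X$ be the set of words whose fiber is not monochromatic. Distinct fibers of a block use disjoint sets of colors, so every block contains at most $t$ words of $X$. Call a binary word of any length \emph{good} if none of its prefixes, including itself, lies in $X$. Let $g_n$ be the number of good words of length $n$. Then $g_n=2^n$ for $n<r$. If a word of length $n+1\geq r$ has a good parent but is not good, then it lies in $X$, and its block is determined by a good prefix of length $n+1-r$. Therefore
\[
g_{n+1}\geq2g_n-t\,g_{n+1-r}\,.
\]
It follows by induction that $g_{n+1}\geq\frac32g_n$, because the induction hypothesis gives $t\,g_{n+1-r}\leq t(\frac23)^{r-1}g_n\leq\frac12g_n$. By K\H{o}nig's lemma there is an infinite word $i_1i_2\ldots$ all of whose prefixes are good.

For every $n\geq r$, add $1$ to the coordinate $a_{i_{n+1}}$ throughout the fiber of $i_1\ldots i_n$, and fix all other vertices. This is a nontrivial automorphism. It only permutes vertices within monochromatic fibers, so the coloring is not distinguishing. \qed

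We turn to the bound $\Delta+1$. For the rest of this section $G$ has infinite motion and maximum degree $\Delta$, and the colors are $1,\ldots,\Delta$ and $*$. As in \cite{CIL} and \cite{B}, one part of the coloring fixes the root, and colorings of successive spheres shrink its stabilizer. Lemma \ref{lem:root} takes care of the root. Lemmas \ref{lem:class} and \ref{lem:step} show how to shrink the stabilizer by proper colorings.

\begin{lem}\label{lem:root}
There is an $n_0$ with the following property. Suppose that proper $(\Delta+1)$-colorings are prescribed on some of the spheres $S(n)$ with even $n\geq n_0$. Then they extend to a proper $(\Delta+1)$-coloring of $G$ such that every automorphism that preserves it fixes $o$.
\end{lem}

\prf Let $W$ be the union of $B(5)$ and the finite components of $G-B(5)$. This set is finite and connected. Choose $n_0$ with $W\subseteq B(n_0-2)$.

Color $o$ with $*$. Color the other vertices of $W$ with $1,\ldots,\Delta$, in order of non-increasing distance from $o$ in $G[W]$. This is possible because each of them, when its turn comes, has a neighbor that is $o$ or is still uncolored. No edge joins $W$ to a prescribed sphere, or two prescribed spheres to each other, so the coloring is proper so far.

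Call the uncolored vertices \emph{free}. Among the free vertices without a neighbor of color $*$, choose a maximal independent set and color it $*$. Every remaining free vertex now has a neighbor of color $*$. Hence these vertices can be colored one by one with $1,\ldots,\Delta$.

Every free vertex is within distance $1$ of a vertex of color $*$. A vertex of a prescribed sphere $S(n)$ has a free neighbor in $S(n-1)$. So every vertex outside $W$ is within distance $2$ of a vertex of color $*$.

Let $x\neq o$ have color $*$. Then $x$ lies in an infinite component of $G-B(5)$, and this component contains a vertex at distance exactly $3$ from $x$. Thus there is another vertex of color $*$ within distance $5$ of $x$. For $o$ there is none, so $o$ is fixed by every automorphism that preserves the coloring. \qed

The next lemma says that a large quotient can be reduced by a subset of a single color class.

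\begin{lem}\label{lem:class}
Let $\Omega$ be finite, let $P\leq\Sym(\Omega)$, and let $\Omega$ be the union of $P$-invariant sets $\Omega_1,\ldots,\Omega_k$. Let $\phi:P\to F$ be an epimorphism, and suppose that
\begin{enumerate}
\item[(a)] $F$ is not solvable, or
\item[(b)] $P$ is solvable and $\dl(F)>\kappa+k$.
\end{enumerate}
Then there are an index $i$ and a set $Y\subseteq\Omega_i$ with $\phi(P_Y)\neq F$.
\end{lem}

\prf If $N_1,\ldots,N_k$ are normal subgroups of a group, then the iterated commutator subgroup $[N_1,\ldots,N_k]$ lies in each of them. So it is trivial if their intersection is trivial.

(a) The group $Q=P^{(\infty)}$ is mapped onto the nontrivial perfect group $F^{(\infty)}$, which has a nonabelian simple quotient $T$. Let $\psi:Q\to T$ be the composite map, and let $N_i$ be the kernel of the action of $Q$ on $\Omega_i$. Each $\psi(N_i)$ is trivial or equal to $T$. They cannot all equal $T$, since otherwise
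\[
T=[T,\ldots,T]=\psi([N_1,\ldots,N_k])=1\,.
\]
Hence $\psi$ factors through $Q^{\Omega_i}$ for some $i$. By Theorem \ref{thm:babai}(ii) there is a set $Y\subseteq\Omega_i$ with $\psi(Q_Y)\neq T$. If $\phi(P_Y)$ were equal to $F$, then the subgroup $(P_Y)^{(\infty)}$ of $Q_Y$ would be mapped onto $F^{(\infty)}$, and thus onto $T$. This is a contradiction.

(b) Now let $N_i$ be the kernel of the action of $P$ on $\Omega_i$, and put $M_i=\phi(N_i)$. Then $[M_1,\ldots,M_k]=1$. Suppose that $\dl(F/M_i)\leq\kappa$ for all $i$. Then $F^{(\kappa)}$ lies in every $M_i$, so it is nilpotent of class less than $k$. This gives $\dl(F)<\kappa+k$, contrary to the assumption.

So $\dl(F/M_i)>\kappa$ for some $i$. Theorem \ref{thm:babai}(iii), applied to $P^{\Omega_i}\cong P/N_i$, gives a set $Y\subseteq\Omega_i$ with $\dl(P_Y/N_i)\leq\kappa$. Then $P_Y$ is not mapped onto $F/M_i$, and hence not onto $F$. \qed

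By Theorem \ref{thm:gap}, recoloring independent sets cannot finish the job. Case (c) below, a version of \cite[Proposition 1.5]{B} for proper colorings, makes full use of the bound on the degrees.

\begin{lem}\label{lem:step}
Let $H$ be a group of automorphisms that fix $o$, and let $1\leq m\leq n$. Put $P=H^{S(n)}$ and $F=H^{B(m)}$. Suppose that
\begin{enumerate}
\item[(a)] $F$ is not solvable, or
\item[(b)] $P$ is solvable and $\dl(F)>\kappa+\Delta$, or
\item[(c)] $P$ is solvable and $\dl(P)=\dl(F)\geq1$.
\end{enumerate}
Then $S(n)$ has a proper $(\Delta+1)$-coloring $c$ such that $(H_c)^{B(m)}\neq F$.
\end{lem}

\prf Let $\phi:P\to F$ be the epimorphism given by Lemma \ref{lem:cut}. We need a coloring $c$ with $\phi(P_c)\neq F$. Every vertex of $S(n)$ has a neighbor in $S(n-1)$, so it has at most $\Delta-1$ neighbors in $S(n)$.

In cases (a) and (b), let $c_0$ be a proper coloring of $S(n)$ with the colors $1,\ldots,\Delta$. If $\phi(P_{c_0})\neq F$, take $c=c_0$. Otherwise apply Lemma \ref{lem:class} to $P_{c_0}$ and the $\Delta$ color classes, and recolor the resulting set $Y$ with $*$. The new coloring $c$ is proper, because $Y$ lies in one class of $c_0$. For the same reason every permutation that preserves $c$ preserves both $Y$ and $c_0$. Hence $P_c=(P_{c_0})_Y$, and $\phi(P_c)\neq F$.

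In case (c), let $j=\dl(P)$ and consider the abelian group $A=P^{(j-1)}$. Choose a representative of each $A$-orbit, and color these vertices properly. Then color the other vertices of $S(n)$ one by one, avoiding the colors of their neighbors and the color of the representative of their orbit. At most $\Delta$ colors are forbidden at each step, so this gives a proper $(\Delta+1)$-coloring $c$.

An element of $A$ that preserves $c$ fixes all representatives. Since $A$ is abelian, it fixes every $A$-orbit pointwise. Thus $(P_c)^{(j-1)}\leq A\cap P_c=1$. Therefore $\dl(\phi(P_c))<j=\dl(F)$. \qed

\begin{thm}\label{thm:proper}
Let $G$ be an infinite, connected graph with infinite motion and finite maximum degree $\Delta$. Then $\chi_D(G)\leq\Delta+1$.
\end{thm}

\prf We descend along a chain of classes of groups, as Babai does in \cite{B}. Put $q=\kappa+\Delta+2$. Let $\mathcal C_0$ be the class of all finite groups and $\mathcal C_1$ the class of finite solvable groups. For $2\leq j\leq q$, let $\mathcal C_j$ consist of the groups in $\mathcal C_1$ of derived length at most $q-j$. All these classes are closed under subgroups and quotients, and $\mathcal C_q$ contains only the trivial group.

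Take $n_0$ from Lemma \ref{lem:root}, and split the even integers $n\geq n_0$ into infinite sets $R_1,\ldots,R_q$. In stage $j$ we properly color some spheres with radii in $R_j$. At any moment, $H$ denotes the group of automorphisms that fix $o$ and preserve all colorings chosen so far. We show that, after stage $j$, we have $H^{B(m)}\in\mathcal C_j$ for all $m$. For $j=0$ there is nothing to prove.

In stage $j\geq1$ we treat $m=1,2,\ldots$ in turn. As long as $F=H^{B(m)}$ is not in $\mathcal C_j$, we choose an unused $n\in R_j$ with $n\geq m$ and color $S(n)$ according to Lemma \ref{lem:step}. The lemma applies, because $P=H^{S(n)}$ is a quotient of $H^{B(n)}$ and so lies in $\mathcal C_{j-1}$. Indeed, for $j=1$ we are in case (a), and for $j=2$ in case (b). For $j\geq3$ both $P$ and its quotient $F$ have derived length $q-j+1$, which is case (c).

Each application makes the finite group $F$ smaller, so finitely many suffice for each $m$. Later colorings can only replace $F$ by a subgroup. This proves the assertion for stage $j$.

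After stage $q$ the group $H$ is trivial. Extend the colorings of the spheres to $G$ by Lemma \ref{lem:root}. An automorphism that preserves the extension fixes $o$. Hence it lies in $H$ and is the identity. \qed

The bound is attained by the double ray. We do not know whether $\Delta$ colors suffice when $\Delta\geq3$.

\section{Graphs of positive distinguishing density}\label{sec:positive}

We first construct an infinite system of linear equations over $\F$ that has nonzero solutions vanishing on any sparse set. As in the expander codes of Sipser and Spielman \cite{SS}, expansion prevents a small number of changes from destroying a word. We then realize the solutions as automorphisms.

By Friedman's theorem \cite{F}, see also \cite[Theorem 1]{Bo}, for every $\varepsilon>0$ and all sufficiently large $s$ there is a simple $64$-regular graph on $s$ vertices whose eigenvalues, except for the largest, have absolute value at most $2\sqrt{63}+\varepsilon$. Since $2\sqrt{63}<16$, we may use the bound $16$.

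Let $s_0$ be a sufficiently large power of $2$, and let $\Gamma_0$ be such a graph on a set $I_0$ of size $s_0$. Given $\Gamma_n$, let $I_{n+1}$ be its set of \emph{edges}, and let $\Gamma_{n+1}$ be such a graph with \emph{vertex} set $I_{n+1}$. The sizes $s_n=|I_n|$ satisfy $s_{n+1}=32s_n$.

A \emph{solution} is a sequence $x=(x_n)_{n\geq0}$ of functions $x_n:I_n\to\F$ with
\begin{equation}\label{eq:sol}
x_n(v)=\sum_{e\ni v}x_{n+1}(e)\qquad\text{for all }n\geq0\text{ and }v\in I_n\,.
\end{equation}
We regard the subsets of $I_n$ as a vector space over $\F$, and write $x_n(U)=\sum_{v\in U}x_n(v)$. For $U\subseteq I_n$, let $\partial U\subseteq I_{n+1}$ be the set of edges of $\Gamma_n$ with exactly one end in $U$. The map $\partial$ is linear, and (\ref{eq:sol}) says that $x_n(U)=x_{n+1}(\partial U)$. We call $U\subseteq I_n$ \emph{balanced} if $\frac16\leq|U|/s_n\leq\frac56$.

\begin{lem}\label{lem:balanced}
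If $U\subseteq I_n$ is balanced, and $Z\subseteq I_{n+1}$ has at most $s_{n+1}/24$ elements, then $\partial U+Z$ is balanced.
\end{lem}

\prf Put $u=|U|/s_n$. The number $|\partial U|$ is the value of the Laplacian quadratic form of $\Gamma_n$ at the indicator vector of $U$. The component of this vector orthogonal to the constants has squared norm $u(1-u)s_n$. On that subspace the Laplacian has eigenvalues between $48$ and $80$. Hence
\[
\tfrac32\,u(1-u)\leq|\partial U|/s_{n+1}\leq\tfrac52\,u(1-u)\,.
\]
As $\frac5{36}\leq u(1-u)\leq\frac14$, the middle term lies between $\frac5{24}$ and $\frac58$. Adding $Z$ changes it by at most $\frac1{24}$. \qed

\begin{lem}\label{lem:solution}
Let $Z_n\subseteq I_n$, $n\geq0$, be sets with $|Z_n|\leq s_n/24$ for all sufficiently large $n$. Then there is a nonzero solution $x$ such that $x_n$ vanishes on $Z_n$ for every $n$.
\end{lem}

\prf Let $V_0$ be the space of subsets of $Z_0$, and let $V_{n+1}$ consist of the sets $\partial A+Z$ with $A\in V_n$ and $Z\subseteq Z_{n+1}$. Then
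\[
\dim V_n\leq|Z_0|+\cdots+|Z_n|\leq\tfrac{32}{31}\cdot\tfrac{s_n}{24}+O(1)\,.
\]
Choose $N$ so large that $\dim V_N\leq s_N/20$, that $|Z_n|\leq s_n/24$ for all $n>N$, and that $2^{s_N/20}\cdot2e^{-2s_N/9}<1$.

By Hoeffding's inequality, a uniformly random subset of $I_N$ fails to be balanced with probability at most $2e^{-2s_N/9}$. Hence there is a set $U\subseteq I_N$ such that all members of the coset $U+V_N$ are balanced. By Lemma \ref{lem:balanced} and induction, all members of $\partial^{M-N}U+V_M$ are balanced, for every $M\geq N$. The empty set is not balanced, so $\partial^{M-N}U\notin V_M$.

Consequently there is a function $x_M:I_M\to\F$ with $x_M(A)=0$ for all $A\in V_M$ and $x_M(\partial^{M-N}U)=1$. Define $x_{M-1},\ldots,x_0$ by (\ref{eq:sol}). Since $\partial V_n\subseteq V_{n+1}$, each $x_n$ vanishes on $V_n$, and thus on $Z_n$. Moreover, $x_N(U)=1$. Such finite sequences exist for all $M\geq N$, and K\H{o}nig's lemma yields an infinite one. \qed

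We now define a graph $G_\ell$ for each integer $\ell\geq2$, again using the gadgets of \cite{CFI}. For $v\in I_n$, take a complete binary tree $T_v$ of depth $6$. Its root is $v$, and its $64$ leaves are the pairs $(v,e)$, where $e$ is an edge of $\Gamma_n$ at $v$. From $T_v$ we build a finite graph $D_v$ as follows.
\begin{itemize}
\item For each node $t$ of $T_v$ and each $a\in\F$ there is a path $P(t,a)$, called a \emph{wire}, with a first and a last vertex. It has $\ell$ vertices if $t$ is not a leaf, and one vertex if $t$ is a leaf.
\item For each node $t$ with children $t'$ and $t''$, and all $a,b\in\F$, there is a \emph{gate vertex} $t^{ab}$. It is adjacent to the last vertex of $P(t,a+b)$, and to the first vertices of $P(t',a)$ and $P(t'',b)$.
\end{itemize}
The graph $D_v$ has $p=63(2\ell+4)+128$ vertices.

To obtain $G_\ell$, take the disjoint union of all $D_v$, and join each one-vertex wire $P((v,e),a)$ to the first vertex of the wire $P(e,a)$ in $D_e$. Finally, add a complete binary tree with root $o$ and $s_0$ leaves $w_v$, $v\in I_0$. Join $w_v$ to the first vertices of $P(v,0)$ and $P(v,1)$.

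The graph $G_\ell$ is connected and has maximum degree $3$. Every edge joins two consecutive spheres about $o$, and every vertex of $S(j)$ has a neighbor in $S(j+1)$. For each $n$, the graphs $D_v$ with $v\in I_n$ together fill $6\ell+7$ consecutive spheres. The last of these consists of the one-vertex wires, and we call it a \emph{leaf sphere}.

\begin{lem}\label{lem:motion}
The graph $G_\ell$ has infinite motion.
\end{lem}

\prf Let $g$ be an automorphism that fixes every vertex outside $B(r-1)$. For $j\leq r$, the vertices of $S(j)$ have distance exactly $r-j$ from $S(r)$. Hence $g$ preserves every sphere. Assume that $g$ fixes all spheres of radius greater than $j$ pointwise. We show that it fixes $S(j)$ pointwise.

If $S(j)$ is not a leaf sphere, then its vertices have distinct sets of neighbors in $S(j+1)$, and we are done. Otherwise $S(j-1)$ consists of gate vertices $t^{ab}$, where the children of $t$ are leaves $(v,e)$ and $(v,e')$. The vertices of $S(j+1)$ at distance $2$ from $t^{ab}$ are the first vertices of $P(e,a)$ and $P(e',b)$. Two distinct edges of a simple graph have at most one common end, so these two vertices determine $v$, $t$, $a$ and $b$. Thus $g$ fixes $S(j-1)$ pointwise. The vertices of $S(j)$ have distinct sets of neighbors in $S(j-1)$, so they are fixed too. \qed

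\begin{thm}\label{thm:positive}
For every $\varepsilon>0$ there is a connected graph of maximum degree $3$, with infinite motion and growth $O((1+\varepsilon)^n)$, in which every determining set has positive upper density at every vertex. In particular, this graph does not have distinguishing density zero.
\end{thm}

\prf We have $|B(n)|=O(32^{n/(6\ell+7)})$ in $G_\ell$, so the growth condition holds for large $\ell$.

Let $x$ be a solution. For a node $t$ of $T_v$, where $v\in I_n$, let $x(t)$ be the sum of the values $x_{n+1}(e)$ over all leaves $(v,e)$ of the subtree with root $t$. By (\ref{eq:sol}), the root $v$ receives the value $x_n(v)$. Fix the binary tree at $o$ pointwise, and map
\[
P(t,a)\mapsto P(t,a+x(t))\,,\qquad t^{ab}\mapsto t^{\,a+x(t'),\,b+x(t'')}\,.
\]
This defines an automorphism $g_x$, which is nontrivial if $x\neq0$. It fixes $D_v$ pointwise if $x_{n+1}(e)=0$ for all edges $e$ at $v$.

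Let $X$ be a determining set, and let $J_n$ be the set of those $v\in I_n$ for which $D_v$ meets $X$. Put $Z_0=\varnothing$, and let $Z_{n+1}$ be the set of edges of $\Gamma_n$ with an end in $J_n$. Suppose that $|J_n|\leq s_n/48$ for all large $n$. Then $|Z_{n+1}|\leq64|J_n|\leq s_{n+1}/24$ for all large $n$. Lemma \ref{lem:solution} now gives a nontrivial automorphism $g_x$ that fixes $X$ pointwise, which is impossible.

Hence $|J_n|>s_n/48$ for infinitely many $n$. The smallest ball about $o$ that contains all $D_v$ with $v\in I_n$ has at most $2s_0+\frac{32}{31}ps_n$ vertices. For large $n$ this is at most $\frac{25}{24}ps_n$. Therefore
\[
\overline\delta_o(X)\geq\frac1{50p}\,.
\]
If $w$ has distance $k$ from $o$, then $B(n)\subseteq B_w(n+k)\subseteq B(n+2k)$, and $|B(n+2k)|\leq4^{2k}|B(n)|$. So $\overline\delta_w(X)>0$ as well. \qed

Additional colors do not help, because in any distinguishing coloring the complement of each color class is a determining set.

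\section{Graphs of distinguishing density zero}\label{sec:zero}

The graphs $G_\ell$ have exponential growth and are built from expanders. We now show that both features are needed. For a finite set $W$ of vertices, let $T(W)$ be the set of vertices at distance $1$, $2$ or $3$ from $W$.

\begin{lem}\label{lem:criterion}
Let $G$ have infinite motion. Suppose that, for every positive integer $k$ and every $\varepsilon>0$, there is a finite connected set $W\supseteq B(k)$ with
\begin{equation}\label{eq:thin}
|T(W)\cap B(n+k)|\leq\varepsilon\,|B(n)|\qquad\text{for all }n\geq0\,.
\end{equation}
Then $G$ has distinguishing density zero.
\end{lem}

\prf We may assume that every vertex outside $W$ has a neighbor outside $W$. Indeed, adding to $W$ all vertices that violate this condition keeps $W$ finite and connected, and does not enlarge $T(W)$.

Choose such sets $W_1,W_2,\ldots$ for parameters $k_1<k_2<\cdots$ and $\varepsilon_i=2^{-i}$, where $W_i\cup T(W_i)\subseteq B(k_{i+1})$. Let $L_i$ be the set of vertices at distance exactly $3$ from $W_i$. Let $H$ be the group of automorphisms that fix $o$ and leave every $W_i$ invariant.

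By Lemma \ref{lem:cut}, an element of $H$ that fixes $L_{i+1}$ pointwise also fixes $W_{i+1}$ pointwise, and this set contains $L_i$. So the groups $H^{L_i}$ form an inverse sequence with disjoint domains, and $H$ embeds in its limit. By Theorem \ref{thm:babai}(i) there is a set $Y\subseteq\bigcup_iL_i$ with $H_Y=1$. Put
\[
X_i=(T(W_i)\setminus L_i)\cup(Y\cap L_i)\qquad\text{and}\qquad X=\{o\}\cup\bigcup_iX_i\,.
\]

Let $g$ be an automorphism that preserves $X$. The root is the only vertex of $X$ without a neighbor in $X$, so $g$ fixes $o$. Hence $g$ preserves each set $X_i=X\cap(B(k_{i+1})\setminus B(k_i))$. It therefore preserves the component of $G-X_i$ that contains $o$, which is $W_i$. Thus $g\in H$. As $g$ also preserves $Y=X\cap\bigcup_iL_i$, it is the identity.

Finally, let $v$ have distance $j$ from $o$. If $k_i\geq2j$ and $n\geq j$, then (\ref{eq:thin}) gives
\[
|X_i\cap B_v(n)|\leq|T(W_i)\cap B(n-j+k_i)|\leq2^{-i}|B(n-j)|\leq2^{-i}|B_v(n)|\,.
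\]
Finitely many of the $X_i$ do not affect the density. So $\overline\delta_v(X)\leq\sum_{i\geq i_0}2^{-i}$ for every large $i_0$, and $\overline\delta_v(X)=0$. \qed

The first consequence extends \cite[Theorem 8]{ILS} from subquadratic to subexponential growth. By Theorem \ref{thm:positive}, no exponential bound can take its place.

\begin{cor}\label{cor:subexp}
If $G$ has infinite motion and $\liminf_{n\to\infty}\frac1n\log|B(n)|=0$, then $G$ has distinguishing density zero.
\end{cor}

\prf Given $k$ and $\varepsilon$, there is an $r\geq k$ with $|B(r+3)|\leq(1+\varepsilon)|B(r-k)|$, since otherwise the lower limit would be positive. Take $W=B(r)$. Then $|T(W)|\leq\varepsilon|B(r-k)|$, and $T(W)$ meets $B(n+k)$ only if $n>r-k$. So (\ref{eq:thin}) holds. \qed

We say that $G$ \emph{contains expanders} if, for some $c>0$, it has arbitrarily large finite subgraphs $E$ with the following property: every set $A$ of at most half of the vertices of $E$ has at least $c|A|$ neighbors in $E-A$. The next lemma is a standard recursion on small separators, compare \cite{H}.

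\begin{lem}\label{lem:shatter}
Suppose that $G$ does not contain expanders, and let $0<\eta<1$. Then every sufficiently large finite set $U$ of vertices has a subset $Z$ with $|Z|\leq\eta|U|$ such that all components of $G[U]-Z$ have at most $\eta|U|$ vertices.
\end{lem}

\prf Put $c=\eta/(1+\log_2(1/\eta))$. If $U$ is large enough, then every subgraph $K$ with more than $\eta|U|$ vertices has a nonempty set $A$, of at most half of its vertices, with fewer than $c|A|$ neighbors in $K-A$.

Start with $G[U]$. As long as there is a component $K$ with more than $\eta|U|$ vertices, choose such a set $A$, delete its neighbors in $K-A$, and charge $c$ to each vertex of $A$. Each step deletes a vertex, so the process stops. Whenever a vertex is charged, the size of its component is at least halved. Hence it is charged at most $1+\log_2(1/\eta)$ times, and at most $\eta|U|$ vertices are deleted in total. \qed

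\begin{thm}\label{thm:zero}
Let $G$ be an infinite, connected graph of bounded degree with infinite motion. If $G$ does not contain expanders, then it has distinguishing density zero.
\end{thm}

\prf Let $D=\Delta+1$, where $\Delta$ is the maximum degree, so that $|B(n+1)|\leq D|B(n)|$. Given $k$ and $\varepsilon$, choose an integer $J\geq2D^{k+4}/\varepsilon$, and then $\eta\in(0,1)$ with
\[
\bigl(\eta+J\sqrt{2J\eta}\,\bigr)D^J\leq1/J\,.
\]
Choose $r\geq k$ so large that Lemma \ref{lem:shatter} applies to $U=B(r+J)$, and let $Z$ be the set it provides. To each component $K$ of $G[U]-Z$ assign a radius $j(K)\in\{r+1,\ldots,r+J\}$, independently and uniformly at random. Put
\[
C=(Z\setminus B(r))\cup\bigcup_K\bigl(K\cap S(j(K))\bigr)\,.
\]

For $r<j\leq r+J$, the number of vertices of $C\setminus Z$ in $S(j)$ has mean at most $|S(j)|/J$ and variance at most $\sum_K|K|^2\leq\eta|U|^2$. By Chebyshev's inequality it exceeds $|S(j)|/J+\sqrt{2J\eta}\,|U|$ with probability at most $1/(2J)$. Fix a choice of the radii for which this happens for no $j$. Since $|U|\leq D^J|B(r)|$ and $C$ misses $B(r)$, we obtain
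\begin{equation}\label{eq:C}
|C\cap B(n)|\leq\frac2J\,|B(n)|\qquad\text{for all }n\geq0\,.
\end{equation}

Every path from $B(r)$ to $S(r+J)$ has a subpath in $U\setminus B(r)$ that meets all the spheres $S(r+1),\ldots,S(r+J)$. This subpath either meets $Z$, or lies in a single component $K$ and meets $K\cap S(j(K))$. In both cases it meets $C$. So the component $W$ of $G-C$ that contains $o$ is finite, and it contains $B(k)$.

Every vertex of $T(W)$ is within distance $2$ of $C$. By (\ref{eq:C}),
\[
|T(W)\cap B(n+k)|\leq D^2\,|C\cap B(n+k+2)|\leq\frac{2D^{k+4}}J\,|B(n)|\leq\varepsilon\,|B(n)|\,.
\]
The assertion follows from Lemma \ref{lem:criterion}. \qed

Graphs of bounded degree that are planar, are hyperbolic, or embed coarsely in a Hilbert space have sublinear separation profile, and therefore contain no expanders, see \cite{H}. Hence we have the following result.

\begin{cor}
Let $G$ be an infinite, connected graph of bounded degree with infinite motion. If $G$ is planar, is hyperbolic, or embeds coarsely in a Hilbert space, then it has distinguishing density zero.
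\end{cor}

We do not know whether a vertex-transitive graph with infinite motion can fail to have distinguishing density zero. By Theorem \ref{thm:zero}, such a graph would have to contain expanders.

\end{document}
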